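\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}

\title{A short construction of the wave operators\\ for the Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginibre and Velo on wave operators
for the three-dimensional Zakharov system with data of arbitrary size. The
hypotheses, the convergence rates and the uniqueness class are theirs. We put
the free wave, and nothing else, into the linear Schr\"odinger operator. The
problem then becomes a quadratic equation in one Banach space, which is solved
by Picard iteration from one linear estimate and one product estimate. The
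same two estimates give their result in dimension two.
\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q55.

\noindent Key words: Zakharov system, wave operators, final state problem.

\section{Introduction}

This note is concerned with the wave operators for the Zakharov system
(Z)$_n$,
\[
i\partial_tu+\tfrac12\Delta u=Au,\qquad \Box A=\Delta|u|^2, \tag{1.1}
\]
in dimensions $n=3$ and $n=2$. The unknowns are a complex function $u$ and a
real function $A$ of $(t,x)\in\R\times\R^n$, and $\Box=\partial_t^2-\Delta$.
The system models Langmuir waves in a plasma \cite{Z}; for its Cauchy problem
see \cite{BC,GTV}. The task is to find, on some interval $[T,\infty)$, the
solution that approaches a given solution of the free equations as
$t\to\infty$. As in \cite{GV}, its continuation to earlier times is not
considered.

For $n=3$, Ozawa and Tsutsumi \cite{OT2} solved this problem under either a
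smallness condition or a condition on the Fourier support of the
Schr\"odinger data. Shimomura \cite{Sh} removed both by correcting the
asymptotic profile. Ginibre and Velo \cite{GV} then treated a much larger
class of data, showed that the correction is needed only to speed up the
convergence, and obtained a partial result for $n=2$. Later work uses normal
forms or space-time resonances and concerns other classes of data: radial
data of finite energy \cite{GNW}, small localized data \cite{HPS}, and
randomized final states \cite{Sp}. A recent account is given in the
introduction of \cite{GN}. Our purpose is to prove the three main results of
\cite{GV}, unchanged, by a simpler argument.

We keep the two-step scheme of \cite{GV}, which goes back to Ozawa \cite{O}.

\medskip\noindent\underline{Step 1}. Given an approximate solution
$(u_a,A_a)$, put $(u,A)=(u_a+v,A_a+B)$. Then (1.1) reads
\[
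\left\{\begin{array}{l}
(i\partial_t+\tfrac12\Delta-A_a)v=Bu_a+Bv-R_1,\\[4pt]
\Box B=\Delta\big(2\re\bar u_av+|v|^2\big)-R_2,
\end{array}\right. \tag{1.2}
\]
where
\[
R_1=(i\partial_t+\tfrac12\Delta-A_a)u_a,\qquad R_2=\Box A_a-\Delta|u_a|^2 .
\tag{1.3}
\]
One must solve (1.2) with $(v,B)\to0$ at infinity. There are two obstacles to
a direct iteration. The potential $A_a$ has size $a/t$ with $a$ large, so
that $A_av$ does not become a small perturbation as $T\to\infty$. Moreover
$B$ has one derivative less than $v$.

In \cite{GV} the whole field $A_a+B$ is placed in the Schr\"odinger operator,
which therefore has an unbounded potential and changes at each iteration. One
solves from a finite time $t_0$ by means of a linear Cauchy theory for such
potentials, derives coupled inequalities for seven seminorms, lets
$t_0\to\infty$ with a compactness argument, and derives seven more
inequalities for differences.

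Here only $A_a$ stays on the left. Being bounded and real, it has an
elementary unitary propagator, and the operator can be inverted once and for
all on $[T,\infty)$ (Lemma 2.1). The norm of the inverse may be large, but it
is bounded independently of $T$, while the products on the right of (1.2) are
small by H\"older's inequality (Lemma 2.2). Thus $z=(v,B)$ solves
\[
z=z_0+\Lambda z+Q(z,z) \tag{1.4}
\]
with $\Lambda$ linear, $Q$ bilinear, and both small in a single norm. No
theory of unbounded potentials and no limit $t_0\to\infty$ is needed, and
bilinearity takes care of differences.

\medskip\noindent\underline{Step 2}. One chooses $(u_a,A_a)$ and checks that
$R_1$ and $R_2$ decay. Our choices are those of \cite{GV}, and this step is a
condensed form of theirs.

\medskip
We now fix the notation. Let $\omega=(-\Delta)^{1/2}$ and
$U(t)=e^{it\Delta/2}$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$ and
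$\|\cdot\,;E\|$ for that of any other space $E$. The Sobolev space with $k$
derivatives in $L^r$ is $W_r^k$, $H^k=W^k_2$, $\dot H^k=\omega^{-k}L^2$, and
$H^{0,2}=\{\phi:(1+x^2)\phi\in L^2\}$. Given a positive, continuous,
nonincreasing function $h$ and $I=[T,\infty)$ with $T\ge1$, let $X(I)$ be the
real Banach space of pairs
$(v,B)\in\cC(I,H^2\oplus H^1)\cap\cC^1(I,L^2\oplus L^2)$, with $B$ real, for
which
\[
\begin{aligned}
\sup_{t\in I}\,h(t)^{-1}\Big(&\|v(t);H^2\|+\|\partial_tv(t)\|_2
+\|B(t);H^1\|+\|\partial_tB(t)\|_2\\
&+\|v;L^{8/n}([t,\infty),W_4^2)\|
+\|\partial_tv;L^{8/n}([t,\infty),L^4)\|\Big)
\end{aligned} \tag{1.5}
\]
is finite. The free solutions with data $u_+$ and real $A_+,\dot A_+$ are
\[
u_0(t)=U(t)u_+,\qquad
A_0(t)=\cos\omega t\,A_++\omega^{-1}\sin\omega t\,\dot A_+ .
\]
The following statements are Propositions 1.1--1.3 of \cite{GV}.

\begin{proposition}
Take $n=3$ and $h(t)=t^{-1/2}$, and assume that
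\[
u_+\in H^2\cap W_1^2,\qquad A_+,\ \omega^{-1}\dot A_+\in H^1,\qquad
\nabla^2A_+,\ \nabla\dot A_+\in W_1^1 . \tag{1.6}
\]
For $T$ large enough, {\rm(1.1)} has exactly one solution with
$(v,B)=(u-u_0,A-A_0)\in X([T,\infty))$. When also $u_+\in H^{0,2}$,
\[
\|B(t);H^1\|+\|\omega^{-1}\partial_tB(t);H^1\|\le Ct^{-3/4}
\qquad(t\ge T). \tag{1.7}
\]
\end{proposition}

\begin{proposition}
Take $n=3$ and $h(t)=t^{-3/2}$. Assume {\rm(1.6)} and
\[
\begin{gathered}
u_+\in H^{0,2},\qquad xu_+\in W_1^2,\qquad
A_+,\ \omega^{-1}\dot A_+\in\dot H^{-2},\\
x\cdot\nabla A_+,\ \omega^{-1}x\cdot\nabla\dot A_+
\in\dot H^{-2}\cap\dot H^{-1}.
\end{gathered} \tag{1.8}
\]
Put $f=2\Delta^{-1}A_0$.

{\rm(1)} For $T$ large enough, {\rm(1.1)} has exactly one solution with
$(u-(1+f)u_0,A-A_0)\in X([T,\infty))$.

{\rm(2)} If moreover $\omega^{-1}A_+,\ \omega^{-2}\dot A_+\in W^1_{4/3}$,
then, for the same $T$, this solution is also the unique one with
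$(u-u_0,A-A_0)\in X([T,\infty))$.
\end{proposition}

\begin{proposition}
Take $n=2$ and $h(t)=t^{-1}$. Assume that $u_+\in H^2\cap H^{0,2}\cap W_1^2$
and that $\|u_+;W_1^2\|$ is small enough. For $T$ large enough, {\rm(1.1)}
has exactly one solution with $(u-u_0,A)\in X([T,\infty))$.
\end{proposition}

\begin{remark}
No result of \cite{GV} is used below, but several ideas come from that paper
and from \cite{GV2}: the space $X$, the H\"older exponents, the dyadic
summation in time, and the use of $L^2$ conservation to allow a large $A_a$.
Estimating $\partial_tv$ and recovering $\Delta v$ from the equation is a
device of Kato \cite{K}, applied to (1.1) in \cite{OT1}. The correction $f$
is due to Shimomura \cite{Sh}. Inverting a linear operator built from the
asymptotic profile is also the starting point of Kawamoto and Mizutani
\cite{KM} for the cubic Schr\"odinger equation. The contribution of this note
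is the reduction of Step 1 to (1.4).
\end{remark}

\section{The system (Z)$_3$ in three space dimensions}

Step 1 is the same in both dimensions, so we carry it out for $n=2,3$. Put
\[
q=8/n,\qquad 1/q'=1-1/q,\qquad \lambda=1/q'-1/q=1-n/4 .
\]
We assume that $\bar h(t)=t^\lambda h(t)$ is nonincreasing and tends to zero.
Since $\lambda>0$,
\[
\int_t^\infty h(s)\,\frac{ds}s+\sum_{k\ge0}h(2^kt)\le Ch(t). \tag{2.1}
\]
Derivatives are taken in the sense of distributions, $I=[T,\infty)$, and
constants do not depend on $T$. For an interval $J$ let
\[
S(J)=L^\infty(J,L^2)\cap L^q(J,L^4),\qquad
N(J)=L^1(J,L^2)+L^{q'}(J,L^{4/3}).
\]
For $E=S$ or $N$ we set
\[
[g]_E=\sup_{t\ge T}\,h(t)^{-1}\|g;E([t,\infty))\|, \tag{2.2}
\]
and we define $[g]_{p,r}$ in the same way from $L^p(\cdot,L^r)$. By (2.1) and
the triangle inequality, \emph{replacing $[t,\infty)$ by $[t,2t]$ in these
definitions gives equivalent norms}.

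It is convenient to group derivatives as
\[
Dv=(v,\partial_tv,\nabla v,\Delta v),\qquad dB=(B,\partial_tB,\nabla B).
\]
The Leibniz rule gives the pointwise bounds
\[
|D(vw)|\le C|Dv||Dw|,\qquad |Bw|+|\partial_t(Bw)|\le C|dB||Dw|. \tag{2.3}
\]
By the elliptic estimate $\|v;W_r^2\|\le C(\|v\|_r+\|\Delta v\|_r)$ for
$r=2,4$, the norm (1.5) of $z=(v,B)$ is equivalent to
\[
\|z\|=[Dv]_S+[dB]_{\infty,2},
\]
which we use from now on. Sources in the Schr\"odinger equation are measured by
\[
[g]_*=[g]_N+[\partial_tg]_N+[g]_S .
\]

We need two standard facts on the free equations. The Strichartz inequality
\cite[Theorem 2.3.3]{C} states that, for $g\in N([t,\infty))$, the function
$G_0g(s)=i\int_s^\infty U(s-s')g(s')\,ds'$ is continuous in $L^2$, solves
$(i\partial_t+\frac12\Delta)v=g$, and satisfies
\[
\|G_0g;S([t,\infty))\|\le C\|g;N([t,\infty))\|. \tag{2.4}
\]
Next, if $\omega^{-1}F\in L^1(I,H^1)$, then
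$KF(t)=\int_t^\infty\omega^{-1}\sin(\omega(s-t))F(s)\,ds$ belongs to
$\cC(I,H^1)\cap\cC^1(I,L^2)$, solves $\Box B=F$, and satisfies
\[
\|KF(t);H^1\|+\|\omega^{-1}\partial_tKF(t);H^1\|
\le C\|\omega^{-1}F;L^1([t,\infty),H^1)\|. \tag{2.5}
\]
By energy conservation it is the only solution in that class with
$\|dB(t)\|_2\to0$. For $F=\Delta\rho$ we have
$\|\omega^{-1}F;H^1\|\le C\|\nabla\rho;H^1\|\le C\|D\rho\|_2$.

The first lemma inverts the operator on the left of (1.2).

\begin{lemma}
Let $L=i\partial_t+\frac12\Delta-V$, where $V$ is real and
$\|V(t)\|_\infty+\|\partial_tV(t)\|_\infty\le a/t$. The following hold with
$C=C(n,a)$.

{\rm(1)} If $[g]_N<\infty$, the equation $Lv=g$ has exactly one solution
$v=Gg$ with $[v]_{\infty,2}<\infty$. It belongs to $\cC(I,L^2)$, and
$[Gg]_S\le C[g]_N$.

{\rm(2)} If $g\in\cC(I,L^2)$ and $[g]_*<\infty$, then
$Gg\in\cC(I,H^2)\cap\cC^1(I,L^2)$ and $[DGg]_S\le C[g]_*$.
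\end{lemma}

\begin{proof}
By (2.1), for any $\phi$,
\[
[V\phi]_{1,2}+[(\partial_tV)\phi]_{1,2}\le Ca[\phi]_{\infty,2}. \tag{2.6}
\]

(1) Conjugation by $U(t)$ turns $Lv=0$ into an ordinary differential equation
in $L^2$ with the bounded, self-adjoint, strongly continuous generator
$U(-t)V(t)U(t)$. Hence $L$ has a unitary propagator $U_V(t,s)$. In particular
a solution of $Lv=0$ in $L^\infty(I,L^2)$ has constant norm, which gives
uniqueness. For existence, put
\[
w=G_0g,\qquad v(t)=w(t)+i\int_t^\infty U_V(t,s)V(s)w(s)\,ds .
\]
Then $v\in\cC(I,L^2)$ and $Lv=(g-Vw)+Vw=g$. By unitarity, (2.6) and (2.4),
\[
[v]_{\infty,2}\le[w]_{\infty,2}+[Vw]_{1,2}\le C[g]_N .
\]
Uniqueness for the free equation shows that $v=G_0(g+Vv)$. A second use of
(2.4) and (2.6) gives $[v]_S\le C[g]_N$.

(2) For $\eta>0$ let $\delta\phi=(\phi(\cdot+\eta)-\phi)/\eta$. Then
\[
L\,\delta v=\delta g+(\delta V)\,v(\cdot+\eta).
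\]
Since $\delta\phi$ is an average of forward translates of $\partial_t\phi$, we
have $[\delta g]_N\le[\partial_tg]_N$ and $\|\delta V(t)\|_\infty\le a/t$.
Part (1) and (2.1) therefore bound $[\delta v]_{\infty,2}$ uniformly in
$\eta$, so that $[\partial_tv]_{\infty,2}<\infty$. We may now apply Part (1)
to the differentiated equation $L\,\partial_tv=\partial_tg+(\partial_tV)v$.
With (2.6), it gives $\partial_tv\in\cC(I,L^2)$ and
$[\partial_tv]_S\le C[g]_*$. Finally
\[
\Delta v=2(g+Vv-i\partial_tv)
\]
gives the same two properties for $\Delta v$, and the elliptic estimate gives
them for $\nabla v$.
\end{proof}

The second lemma covers all the products on the right of (1.2).

\begin{lemma}
Let $z=(v,B)\in X(I)$, and suppose that either

{\rm(i)} $\|Dw(t)\|_\infty\le ct^{-n/2}$ on $I$, and
$\varepsilon=cT^{1-n/2}$; or

{\rm(ii)} $(w,0)\in X(I)$, and $\varepsilon=\bar h(T)[Dw]_S$.

\noindent Then $Bw\in\cC(I,L^2)$ and, with $C=C(n)$,
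\[
[Bw]_*+[D(\bar wv)]_{1,2}\le C\varepsilon\|z\|. \tag{2.7}
\]
\end{lemma}

\begin{proof}
Continuity holds because $w\in\cC(I,L^\infty)$. For (2.7) it suffices to work
on $J=[t,2t]$ with $t\ge T$. Write $\|\cdot\|_{p,r}$ for the norm of
$L^p(J,L^r)$.

In case (i), $\|Dw\|_{p,\infty}\le\varepsilon$ for $1\le p\le\infty$. Taking
$p=1$,
\[
\big\||dB||Dw|\big\|_{1,2}\le\varepsilon\|dB\|_{\infty,2},\qquad
\big\||Dv||Dw|\big\|_{1,2}\le\varepsilon\|Dv\|_{\infty,2}.
\]
In case (ii), $\|Dw\|_{q',4}\le t^\lambda\|Dw\|_{q,4}\le\varepsilon$, so that
\[
\big\||dB||Dw|\big\|_{q',4/3}\le\varepsilon\|dB\|_{\infty,2},\qquad
\big\||Dv||Dw|\big\|_{1,2}\le\varepsilon\|Dv\|_{q,4}.
\]
Each right-hand side is at most $\varepsilon h(t)\|z\|$. By (2.3), this
accounts for every term of (2.7) except $[Bw]_S$. For that term,
$H^1\subset L^2\cap L^4$ gives
\[
\|Bw;S(J)\|\le C\|dB\|_{\infty,2}
\big(\|w\|_{\infty,\infty}+\|w\|_{q,\infty}\big).
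\]
The last factor is at most $2\varepsilon$ in case (i). In case (ii) it is at
most $Ch(t)[Dw]_S\le C\varepsilon$, because $H^2$ and $W_4^2$ embed in
$L^\infty$.
\end{proof}

We can now complete Step 1.

\begin{proposition}
Let $A_a$ be real. Suppose that, for all $t\ge1$ and with $J=[t,\infty)$,
\[
\|Du_a(t)\|_\infty\le ct^{-n/2},\qquad
\|A_a(t)\|_\infty+\|\partial_tA_a(t)\|_\infty\le a/t, \tag{2.8}
\]
\[
\|(R_1,\partial_tR_1);L^1(J,L^2)\|+\|R_1;L^q(J,L^4)\|
+\|\omega^{-1}R_2;L^1(J,H^1)\|\le Ch(t). \tag{2.9}
\]
If $n=2$, suppose also that $c\le c_0$, where $c_0>0$ depends only on $a$.
Then, for $T$ large enough, {\rm(1.2)} has exactly one solution in $X(I)$.
For $t\ge T$ it satisfies
\[
\begin{aligned}
&\|B(t);H^1\|+\|\omega^{-1}\partial_tB(t);H^1\|\\
&\qquad\le C\big(t^{1-n/2}+\bar h(t)\big)h(t)
+C\|\omega^{-1}R_2;L^1(J,H^1)\|.
\end{aligned} \tag{2.10}
\]
\end{proposition}

\begin{proof}
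Let $G$ be given by Lemma 2.1 with $V=A_a$. By (2.9),
$R_1(t)=-\int_t^\infty\partial_sR_1\,ds$, so that $R_1\in\cC(I,L^2)$ and
$[R_1]_*\le C$. For $z=(v,B)$ and $z'=(v',B')$ put
\[
\begin{gathered}
z_0=-(GR_1,\ KR_2),\qquad
\Lambda z=\big(G(Bu_a),\ 2K\Delta\re\bar u_av\big),\\
Q(z,z')=\big(G(Bv'),\ K\Delta\re\bar v'v\big).
\end{gathered}
\]
By the two lemmas and (2.5), these belong to $X(I)$ and
\[
\|z_0\|\le R,\qquad\|\Lambda z\|\le C_0cT^{1-n/2}\|z\|,\qquad
\|Q(z,z')\|\le C_0\bar h(T)\|z\|\,\|z'\|, \tag{2.11}
\]
where $R>0$ and $C_0=C_0(n,a)$ do not depend on $T$. By uniqueness for the two
linear equations, (1.2) is equivalent in $X(I)$ to (1.4).

Choose $T$ so large that
\[
C_0cT^{1-n/2}\le1/4,\qquad C_0\bar h(T)R\le1/16. \tag{2.12}
\]
For $n=2$ the first condition is $c\le c_0=1/(4C_0)$. On the ball
$\|z\|\le2R$, the right-hand side of (1.4) has norm at most $7R/4$ and
Lipschitz constant at most $1/2$. Hence that ball contains exactly one
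solution.

Every solution $z\in X(I)$ lies in the ball. Indeed, its norm $m(\tau)$ in
$X([\tau,\infty))$ is a bounded continuous function of $\tau\ge T$, and (2.11)
on $[\tau,\infty)$ gives
\[
m(\tau)\le R+m(\tau)/4+C_0\bar h(\tau)m(\tau)^2 .
\]
Thus $m(\tau)<2R$ for large $\tau$, while (2.12) excludes $m(\tau)=2R$ for
every $\tau\ge T$. So $m(T)<2R$.

Finally, (2.10) follows from $B=K\big(\Delta(2\re\bar u_av+|v|^2)-R_2\big)$,
from (2.5), and from (2.7) applied on $[t,\infty)$.
\end{proof}

\begin{remark}
For $n=3$ this is the existence and uniqueness statement of
\cite[Proposition 2.1]{GV}, with the same hypotheses. In particular it covers
every rate $h(t)=t^{-\mu}$ with $\mu>1/4$.
\end{remark}

We come to Step 2. It rests on the following well-known bounds for free
solutions, whose proofs we include.

\begin{lemma}
Let $t\ge1$ and $n=2$ or $3$.

{\rm(1)} If $u_+\in H^2\cap W_1^2$, then $\|Du_0\|_2\le C$ and
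$\|Du_0\|_\infty\le C(n)\,t^{-n/2}\|u_+;W_1^2\|$.

{\rm(2)} If $u_+\in H^{0,2}$, then $\|\nabla|u_0|^2;H^1\|\le Ct^{-1-n/2}$.

{\rm(3)} If $n=3$ and {\rm(1.6)} holds, then $\|dA_0\|_2\le C$ and
$\|A_0\|_\infty+\|\partial_tA_0\|_\infty\le C/t$.
\end{lemma}

\begin{proof}
(1) We have $Du_0=U(t)(u_+,\frac i2\Delta u_+,\nabla u_+,\Delta u_+)$, and
$U(t)$ is unitary with a kernel of modulus $(2\pi t)^{-n/2}$.

(2) The same kernel gives $|u_0(t,x)|^2=t^{-n}|\phi_t(x/t)|^2$, where $\phi_t$
is the Fourier transform of $e^{ix^2/2t}u_+$. The functions $\phi_t$ are
bounded in the algebra $H^2$, hence so are the $|\phi_t|^2$. It remains to
rescale.

(3) The first bound follows from the formula for $A_0$. Let $g$ be smooth,
with $g$ and $\nabla g$ vanishing at infinity, and put
$\gamma(r)=g(x+r\theta)$ for $\theta\in S^2$. By Kirchhoff's formula,
$\omega^{-1}\sin\omega t\,g(x)$ and $\cos\omega t\,g(x)$ are the means over
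$\theta$ of
\[
t\gamma(t)=-\int_t^\infty t\gamma'(r)\,dr\qquad\hbox{and}\qquad
\gamma(t)+t\gamma'(t)=\int_t^\infty(r-2t)\gamma''(r)\,dr .
\]
Both $t$ and $|r-2t|$ are at most $r^2/t$ for $r\ge t$. Hence, whenever the
right-hand sides are finite,
\[
\|\omega^{-1}\sin\omega t\,g\|_\infty\le Ct^{-1}\|\nabla g\|_1,\qquad
\|\cos\omega t\,g\|_\infty\le Ct^{-1}\|\nabla^2g\|_1 .
\]
After mollifying the data, apply this to $A_0$ and to
$\partial_tA_0=\cos\omega t\,\dot A_++\omega^{-1}\sin\omega t\,\Delta A_+$.
\end{proof}

In all our applications $\Box A_a=0$, so that $R_2=-\Delta|u_a|^2$. By (2.1)
and the embedding $H^1\subset L^4$, hypothesis (2.9) then follows from two
conditions at fixed time:
\begin{itemize}
\item[(a)] $R_1$ is a finite sum of products $bw$ with $\|db\|_2\le C$ and
$\|w\|_\infty+\|\partial_tw\|_\infty\le Ch(t)/t$;
\item[(b)] $\|\nabla|u_a|^2;H^1\|\le Ch(t)/t$.
\end{itemize}

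\begin{proof}[Proof of Proposition 1.1]
Take $(u_a,A_a)=(u_0,A_0)$, so that $R_1=-A_0u_0$. Lemma 2.3 gives (2.8) and
(a). It also gives (b), since
\[
\|D|u_0|^2\|_2\le C\|Du_0\|_2\|Du_0\|_\infty\le Ct^{-3/2}.
\]
Thus Proposition 2.1 applies. Here $\bar h(t)=t^{-1/4}$, so the first term on
the right of (2.10) is $O(t^{-3/4})$. If $u_+\in H^{0,2}$, the second is
$O(t^{-3/2})$ by Lemma 2.3(2). This proves (1.7).
\end{proof}

\begin{proof}[Proof of Proposition 1.2]
\underline{Part 1}. Take $(u_a,A_a)=((1+f)u_0,A_0)$. By (1.6) and (1.8), $f$
is a free wave with $f$ and $\omega^{-1}\partial_tf$ bounded in $H^3$. Since
$H^2\subset L^\infty$ and $\Delta f=2A_0$,
\[
\|Df\|_2+\|Df\|_\infty+\|d\nabla f\|_2\le C\qquad(t\ge1). \tag{2.13}
\]
With (2.3) and Lemma 2.3, this gives (2.8). It also gives (b): in
$|u_a|^2=|u_0|^2+(2f+f^2)|u_0|^2$ the first term is covered by Lemma 2.3(2),
and
\[
\big\|D\big((2f+f^2)|u_0|^2\big)\big\|_2
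\le C\|Df\|_2(1+\|Df\|_\infty)\|Du_0\|_\infty^2\le Ct^{-3}.
\]

To check (a), let $P=t\partial_t+x\cdot\nabla$ and
$u_1=(x+it\nabla)u_0=U(t)xu_+$. Since $\frac12\Delta f=A_0$,
\[
\begin{aligned}
R_1&=i(\partial_tf)u_0+\nabla f\cdot\nabla u_0-fA_0u_0\\
&=(Pf)\,(it^{-1}u_0)-\nabla f\cdot(it^{-1}u_1)-f\,(A_0u_0).
\end{aligned}
\]
In each of the last three products, the second factor and its time derivative
are $O(t^{-5/2})$ in $L^\infty$. This follows from Lemma 2.3 and, for $u_1$,
from the kernel bound with $xu_+\in W_1^2$. The first factors $f$ and
$\nabla f$ are covered by (2.13). Finally $Pf$ is the free wave with data
\[
Pf(0)=2\Delta^{-1}(x\cdot\nabla+2)A_+,\qquad
\partial_tPf(0)=2\Delta^{-1}(x\cdot\nabla+3)\dot A_+ .
\]
By (1.6) and (1.8), $Pf(0)$ and $\omega^{-1}\partial_tPf(0)$ lie in $H^1$, so
that $\|dPf\|_2\le C$. Thus (a) holds and Proposition 2.1 applies.

\underline{Part 2}. It suffices to show that $(fu_0,0)\in X([1,\infty))$, for
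then the two classes of solutions coincide. The continuity requirements hold
because $f,u_0\in\cC(\R,H^2)\cap\cC^1(\R,L^2)$. We use the classical estimate
in $\R^3$ \cite{St,Br}
\[
\|\omega^{-1}e^{\pm i\omega t}g\|_4\le Ct^{-1/2}\|g\|_{4/3}.
\]
Apply it to
\[
f=-2\omega^{-1}\big(\cos\omega t\,(\omega^{-1}A_+)
+\sin\omega t\,(\omega^{-2}\dot A_+)\big)
\]
and to the first derivatives of $f$. Since
$\|\omega g\|_{4/3}\le C\|\nabla g\|_{4/3}$, the additional hypothesis gives
$\|df\|_4\le Ct^{-1/2}$. Also
$\|\Delta f\|_4\le2\|A_0\|_2^{1/2}\|A_0\|_\infty^{1/2}\le Ct^{-1/2}$. By
(2.3), (2.13) and Lemma 2.3(1),
\[
\|D(fu_0)\|_2\le Ct^{-3/2},\qquad\|D(fu_0)\|_4\le Ct^{-2}.
\]
The norm of $s^{-2}$ in $L^{8/3}([t,\infty))$ is $Ct^{-13/8}\le Ch(t)$. Hence
$[D(fu_0)]_S<\infty$.
\end{proof}

\section{The system (Z)$_2$ in two space dimensions}

Proposition 2.1 already includes $n=2$, and it shows where the restrictions in
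Proposition 1.3 come from. The factor $T^{1-n/2}$ in (2.11) equals $1$, so the
smallness of $\Lambda$ must come from $c$. Free waves in the plane decay like
$t^{-1/2}$, which is too slow for (2.8), so we take $A_a=0$.

\begin{proof}[Proof of Proposition 1.3]
Take $(u_a,A_a)=(u_0,0)$. Here $\bar h(t)=t^{-1/2}$ and $a=0$, so that $c_0$
is an absolute constant. By Lemma 2.3(1), (2.8) holds with
$c=C\|u_+;W_1^2\|$, which is at most $c_0$ when that norm is small. Condition
(a) holds because $R_1=0$, and (b) is Lemma 2.3(2). Proposition 2.1 gives the
result.
\end{proof}

\begin{remark}
For $n=2$, Proposition 2.1 differs slightly from the auxiliary Proposition 3.1
of \cite{GV}. That statement requires $\partial_tA_a$ to decay by a power
faster than $1/t$, and its threshold for $c$ does not depend on $a$. The
difference disappears when $A_a=0$, the only case used in either paper.
\end{remark}

\end{document}
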